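\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Prop}[Theo]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\oo}{\mathfrak o}

\title{Floer homology of the cotangent bundle\\ by continuation maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Viterbo's theorem, which identifies the Floer
homology of the cotangent bundle of a closed manifold with the homology of
the free loop space of the base. We first attach to each loop a Hamiltonian
having this loop as its orbit of least action. We then show that the
continuation maps issuing from these Hamiltonians make up the isomorphism.
The proof covers all closed manifolds, arbitrary coefficients, and the
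$S^1$-equivariant theory.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $N$ be a closed manifold, $DT^*N$ its unit cotangent disc bundle and
$\Lambda N$ its free loop space. Viterbo's main theorem in
\cite[Theorem 3.1]{V2} identifies the Floer cohomology $FH^*(DT^*N)$ with
$H^*(\Lambda N)$, and does the same for $S^1$-equivariant cohomology over
$\mathbb Q$. As Kragh discovered \cite{Kr}, away from characteristic $2$ one
of the two sides has to be twisted by a local system, which is trivial when
$N$ is spin. We prove both statements, with this correction, for every $N$
and arbitrary coefficients. The other result of \cite{V2}, on generating
functions, is neither used nor reproved.

Put $N$ in a Euclidean space, and tie a particle on $N$ to a moving anchor by
a stiff spring. Given a loop $\gamma$, the anchor can be moved so that
$\gamma$ becomes the periodic motion of least action. To check this one
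expands two squares. No Floer trajectory can leave an orbit of least action.
So when $\gamma$ runs over a singular simplex, the continuation cylinders
starting from these orbits define a chain map into the Floer complex. The
spring only adds to the action, hence this map is filtered, and at each
critical point it counts a single cylinder, which is constant.

The proofs we know bring in a second analytic problem besides Floer's
equation on the cylinder. This is a finite dimensional reduction in
\cite{V2,Kr}, the heat flow and an adiabatic limit in \cite{SW}, and an
equation on surfaces with boundary in \cite{AS1,AS2,Ab,CHO} (see \cite{Bl}
for recent lifts to spectra). The simplest of them, and the closest to ours,
is that of Abbondandolo and Schwarz \cite{AS1}. We borrow from it the way the
argument ends: the diagonal terms of a filtered map count stationary
solutions, and these are regular by a second order form of the action
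inequality. We do without the following ingredients of that proof:
\begin{itemize}
\item the boundary value problem on the half-cylinder, which needs its own
Fredholm theory, index formula, compactness theorem and orientations;
\item the Morse complex on a Hilbert manifold (we only use that crossing a
critical level attaches cells);
\item the $L^\infty$ estimates for quadratic Hamiltonians, and the comparison
of their Floer homology with that of $DT^*N$;
\item Duistermaat's index theorem \cite{Du}, the relevant case of which comes
out of Lemma \ref{diag}.
\end{itemize}
In their place stand the two elementary lemmas of Section \ref{s2}. The only
equation we use is the continuation equation with parameters, whose analysis
is needed anyway to define the Floer homology of $DT^*N$. Moreover the
construction commutes with the rotation of loops. The equivariant theorem,
which is not treated in \cite{AS1}, then follows from the five lemma.

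Counting continuation cylinders over chains in a parameter space is the idea
of family Floer homology \cite{Hu}, and Hamiltonians with auxiliary variables
already occur in \cite{V2}. Families of loops enter Floer theory in
\cite{AS1,Ab,BC} through boundary conditions on moving cotangent fibres. Our
spring may be seen as a penalised form of that condition, in the spirit of
Moreau--Yosida regularisation. We have not seen it used for this purpose
before.

\section{Each loop is the lowest orbit of a Hamiltonian}\label{s2}

Give $N$ a metric, use it to identify $T^*N$ with $TN$, and embed $N$
isometrically in some $\R^d$ \cite{Na}. Let $S^1=\R/\Z$. We take for
$\Lambda N$ the loops of class $H^1$, which does not change its homotopy
type. We write $\langle\ ,\ \rangle$ and $\|\ \|$ for the $L^2$ product and
norm. An \emph{orbit} of a Hamiltonian $H(t,q,p)$ means a $1$-periodic orbit,
that is, a critical point of
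$$A_H(q,p)=\int_{S^1}p\,dq-H(t,q,p)\,dt .$$
We call $H$ \emph{admissible} if $H=\kappa|p|+\mathrm{const}$ outside a
compact set, and we call $\kappa>0$ its \emph{slope}.

To a smooth potential $U$ on $S^1\times N$ we associate
$$E_U(q)=\int_{S^1}\Big(\tfrac12|\dot q|^2+U(t,q)\Big)dt,\qquad
H_U=\tfrac12|p|^2-U(t,q).$$
They are related by
\begin{equation}\label{leg}
A_{H_U}(q,p)=E_U(q)-\tfrac12\|p-\dot q\|^2 .
\end{equation}
So the orbits of $H_U$ are the lifts $\hat q=(q,\dot q)$ of the critical
points of $E_U$, and the critical values agree. At such a point the Hessian
of $E_U$ is given by the Jacobi operator $L=-\nabla_t^2+B$, with $B(t)$
symmetric. Let $\eta,\pi$ be the horizontal and vertical components of a
vector field along $\hat q$. By \eqref{leg}, the Hessian of $A_{H_U}$ is
$\langle L\eta,\eta\rangle-\|\pi-\nabla_t\eta\|^2$. It is given by the
operator
\begin{equation}\label{hess}
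T_B(\eta,\pi)=(B\eta-\nabla_t\pi,\ \nabla_t\eta-\pi),
\end{equation}
and $(\eta,\pi)\mapsto\eta$ identifies $\ker T_B$ with $\ker L$.

To make $H_U$ admissible we fix two smooth functions on $[0,\infty)$. The
first, $h$, is convex, equal to $r^2/2$ for $r\le1$, smaller than $r^2/2$ for
$r>1$, and affine for $r\ge2$. The second, $\chi$, is nonincreasing, equal to
$1$ for $r\le2$ and to $0$ for $r\ge3$. Set
$$H_U^R=R^2\,h(|p|/R)-\chi(|p|/R)\,U(t,q).$$
This is admissible, and equals $H_U$ on $\{|p|\le R\}$.

Now fix a potential $V\ge0$ and write $E=E_V$. For a smooth loop $\gamma$ put
$F_\gamma=\nabla_t\dot\gamma-\nabla V(t,\gamma)$, so that $\gamma$ is a
critical point of $E$ exactly when $F_\gamma=0$. Given a stiffness $K>0$, the
anchor and the energy of the spring are
$$\alpha_\gamma(t)=\gamma(t)-\tfrac1K F_\gamma(t)\in\R^d,\qquad
W_\gamma(t,q)=\tfrac K2\,|q-\alpha_\gamma(t)|^2 .$$
Finally we set
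$$G_\gamma=H^R_{V+W_\gamma},\qquad
e(\gamma)=E_{V+W_\gamma}(\gamma)=E(\gamma)+\tfrac1{2K}\|F_\gamma\|^2 .$$
Since $W_\gamma\ge0$, we have $G_\gamma\le H_V^R$.

\begin{Prop}\label{well}
Let $\gamma$ vary in a $C^\infty$-compact set of loops. Take $K$ large
enough, and then $R$ large enough. Then $\hat\gamma$ is a nondegenerate orbit
of $G_\gamma$, contained in $\{|p|<R\}$, of action $e(\gamma)$. Every other
orbit of $G_\gamma$ has strictly larger action.
\end{Prop}

This is a consequence of two lemmas.

\begin{Lem}\label{squares}
There is a constant $C$, depending only on $V$ and on the compact set of
loops, such that for all $K>0$ and all $q\in\Lambda N$,
$$E_{V+W_\gamma}(q)\ \ge\ e(\gamma)+\tfrac12\|\dot q-\dot\gamma\|^2
+\big(\tfrac K2-C\big)\|q-\gamma\|^2 .$$
\end{Lem}

\begin{proof}
Expand two squares in $\R^d$, integrating by parts in the first:
\begin{align*}
\tfrac12\|\dot q\|^2&=\tfrac12\|\dot\gamma\|^2
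-\langle\ddot\gamma,q-\gamma\rangle+\tfrac12\|\dot q-\dot\gamma\|^2,\\
\tfrac K2\|q-\alpha_\gamma\|^2&=\tfrac1{2K}\|F_\gamma\|^2
+\langle F_\gamma,q-\gamma\rangle+\tfrac K2\|q-\gamma\|^2 .
\end{align*}
Adding them gives
$$E_{V+W_\gamma}(q)=e(\gamma)+\tfrac12\|\dot q-\dot\gamma\|^2
+\tfrac K2\|q-\gamma\|^2+\int_{S^1}\rho(t,q(t))\,dt,$$
where
$\rho(t,q)=V(t,q)-V(t,\gamma)+(F_\gamma-\ddot\gamma)\cdot(q-\gamma)$ does not
depend on $K$. The tangential part of $\ddot\gamma$ is $\nabla_t\dot\gamma$.
So the function $\rho(t,\cdot)$ on $N$ vanishes at $\gamma(t)$ together with
its gradient. By Taylor's formula and compactness,
$|\rho(t,q)|\le C|q-\gamma(t)|^2$ for all $q\in N$.
\end{proof}

\begin{Lem}\label{far}
If $U\ge0$ and $R\ge2\max|\nabla U|$, then every orbit of $H^R_U$ which meets
$\{|p|\ge R\}$ has action at least $R^2/8$.
\end{Lem}

\begin{proof}
The flow of a function of $|p|$ preserves $|p|$. Hence $|p|$ changes along
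the orbit at speed at most $|\nabla U|\le R/2$, and $r=|p|/R$ remains at
least $1/2$. The action of an orbit is the integral of
$$p\cdot\partial_pH^R_U-H^R_U
=R^2\big(rh'(r)-h(r)\big)+\big(\chi(r)-r\chi'(r)\big)U .$$
The last term is nonnegative. The function $rh'-h$ is nondecreasing, and
equals $1/8$ at $r=1/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{well}]
For $K>2C$, Lemma \ref{squares} shows that $\gamma$ is the only minimum of
$E_{V+W_\gamma}$, and that it is nondegenerate. For $R>\max|\dot\gamma|$,
this settles the orbits contained in $\{|p|<R\}$, by \eqref{leg}. The others
are dealt with by Lemma \ref{far}, once $R\ge2\max|\nabla(V+W_\gamma)|$ and
$R^2/8>e(\gamma)$.
\end{proof}

\section{The isomorphism of $FH_*(DT^*N)$ and $H_*(\Lambda N)$}\label{s3}

We recall the definitions from \cite{V1,Se,Ab}. Let $H$ be admissible with
nondegenerate orbits, and let $J=(J_t)$ be a generic compatible almost
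complex structure, of contact type at infinity. Each orbit $x$ has an
orientation line $o_x\simeq\Z$ (see the Appendix). Let $\nu$ be a local system
of abelian groups on $\Lambda N$, pulled back to the loops in $T^*N$. The
Floer complex is $FC_*(H)=\bigoplus_x o_x\otimes\nu_x$. Its differential
counts solutions of Floer's equation $\partial_su=-\nabla A_H(u)$, the
gradient being taken for the $L^2$ metric defined by $J$. The orbits with
action in $[a,b)$ span a subquotient, with homology $FH_*(H;a,b)$. The group
$FH_*(DT^*N;\nu)$ is the direct limit of the $FH_*(H)$ under continuation
maps, along any sequence whose slopes increase to infinity.

Let $\oo_\gamma$ be the orientation line of $\hat\gamma$ as an orbit of
$G_\gamma$. These lines form a local system $\oo$ on $\Lambda N$. It does not
depend on $K$, $R$ or $V$, since these can be varied continuously. We compute
it in the Appendix, and find that it is trivial when $N$ is spin. As
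$2c_1(T^*N)=0$, the Fredholm index grades the Floer complex up to a constant
on each component of $\Lambda N$. We fix the constants by giving the orbit
$\hat\gamma$ of $G_\gamma$ degree $0$. For orientable $N$ this is the usual
Conley--Zehnder grading.

\begin{Theo}\label{main}
For every closed manifold $N$ and every local system $\nu$,
$$FH_*(DT^*N;\nu)\simeq H_*(\Lambda N;\oo\otimes\nu).$$
If $\nu$ comes from the Borel construction of $\Lambda N$, then also
$$FH^{S^1}_*(DT^*N;\nu)\simeq H^{S^1}_*(\Lambda N;\oo\otimes\nu).$$
\end{Theo}

\begin{rem}
Let $\mathbb K$ be a field, and take $\nu=\oo\otimes\mathbb K$. Then
$FH^*(DT^*N)$ is the inverse limit of the duals of the $FH_*(H)$, that is,
the dual of their direct limit. Since $\oo\otimes\oo=\Z$, we get
$$FH^*(DT^*N;\oo\otimes\mathbb K)\simeq H^*(\Lambda N;\mathbb K),$$
and likewise in the equivariant theory. This is the form of the statement in
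\cite{V2}. One may drop $\oo$ if $N$ is spin or $\mathbb K$ has characteristic
$2$. Cohomology with coefficients in any abelian group follows from the case
$\nu=\oo$ by universal coefficients. For this the inverse limit is taken at
chain level, by dualising the mapping telescope, which accounts for
$\varprojlim^1$.
\end{rem}

We prove the first assertion here and the second in Section \ref{s4}. From
now on coefficients are omitted. They are $\nu$ on the Floer side and
$\oo\otimes\nu$ on the loop space side.

\medskip
We shall use the standard properties of the continuation equation with
parameters \cite{Sa,FH,Se,Ab}. Let $H_{\xi,s}$ be admissible Hamiltonians
depending on $s\in\R$ and on a point $\xi$ of a compact cell $\sigma$. Assume
that they are independent of $s$ for $|s|$ large, and that their slope is
nondecreasing in $s$. The almost complex structure may depend on $(\xi,s)$ as
well. Let $x^\pm_\xi$ be nondegenerate orbits of $H_{\xi,\pm\infty}$,
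depending smoothly on $\xi$. Consider the pairs $(\xi,u)$ such that
$$\partial_su=-\nabla A_{H_{\xi,s}}(u),\qquad
\lim_{s\to\pm\infty}u(s,\cdot)=x^\pm_\xi .$$
\begin{itemize}
\item[(i)] We have $\int\|\partial_su\|^2ds
=A(x^-_\xi)-A(x^+_\xi)-\iint(\partial_sH_{\xi,s})(u)\,ds\,dt$.
\item[(ii)] The solutions stay in a fixed compact set, by the maximum
principle. There is no bubbling, so their derivatives are uniformly bounded.
\item[(iii)] All solutions become regular after an arbitrarily small,
compactly supported perturbation of $H_{\xi,s}$ over $0<s<1$. It can be chosen
to extend a given regular one on $\partial\sigma$. The solutions then form a
manifold of dimension $\dim\sigma+\deg x^--\deg x^+$. If $\sigma$ is
oriented, each isolated solution gives an isomorphism
$o_{x^-}\otimes\nu_{x^-}\to o_{x^+}\otimes\nu_{x^+}$. Regular broken solutions
can be glued, compatibly with these isomorphisms.
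\end{itemize}

We now choose the Hamiltonians which compute the direct limit. The functional
$E$ is bounded below and satisfies the Palais--Smale condition, and for
generic $V$ all its critical points are nondegenerate \cite{We}. Fix such a
$V\ge0$, and write $E^c=\{E<c\}$. Each $E^c$ contains finitely many critical
points.

For $R$ large we have $H_V^R<H_V$ on $\{|p|>R\}$, because $r^2/2-h(r)$ has a
positive lower bound on $[2,\infty)$. Take $R_j\to\infty$ such that the slope
of $H_V^{R_j}$ is not the length of a closed geodesic. A small generic
perturbation of $H_V^{R_j}$ in $\{|p|>R_j\}$ gives an admissible
$H_j\le H_V$ with nondegenerate orbits. By Lemma \ref{far} and compactness we
may assume that its orbits meeting $\{|p|\ge R_j\}$ have action at least
$R_j^2/9$. Hence:
\begin{itemize}
\item[(a)] Given $c$, for $j$ large the orbits of $H_j$ of action less than
$c$ are the lifts of the critical points in $E^c$, and $H_j=H_V$ near them.
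\item[(b)] Given an admissible $G\le H_V$, for $j$ large we have $G\le H_j$.
\end{itemize}
Indeed (b) holds because $H_j=H_V$ on $\{|p|\le R_j\}$, while
$H_j\ge R_j|p|/2-\max V-1$ elsewhere. By (b), after passing to a subsequence,
$H_j$ increases with $j$. So the continuation maps respect the action
filtration, and we may set
$$FH_*(a,b)=\varinjlim_j FH_*(H_j;a,b),\qquad -\infty\le a<b\le+\infty .$$

\medskip
Let $P$ be a finite complex whose cells are products of simplices. Let
$\xi\mapsto\gamma_\xi$ be a map $P\to\Lambda N$ such that $\gamma_\xi(t)$ is
smooth in $(\xi,t)$ on each closed cell. We write $P^c$ for the union of the
closed cells mapped into $E^c$. Choose $K$ and $R$ as in Proposition
\ref{well}, with $H^R_V\le H_V$. Then choose $j$ so large that $H^R_V\le H_j$.
Fix a smooth $\beta$ equal to $1$ for $s\le0$ and to $0$ for $s\ge1$, with
$\beta'<0$ in between. The homotopy
\begin{equation}\label{hom}
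H_{\xi,s}=\beta(s)\,G_{\gamma_\xi}+(1-\beta(s))\,H_j
\end{equation}
is nondecreasing in $s$. We use it with the almost complex structure chosen
for $H_j$, and perturb it as in (iii), cell by cell.

For a cell $\sigma$ and an orbit $y$ of $H_j$, let $\mathcal M(\sigma,y)$ be
the space of solutions $(\xi,u)$, $\xi\in\sigma$, going from $\hat\gamma_\xi$
to $y$. It has dimension $\dim\sigma-\deg y$. Counting the points of the zero
dimensional spaces defines a map on cellular chains,
$$\psi:C_*(P)\longrightarrow FC_*(H_j).$$

\begin{Lem}\label{chain}
The map $\psi$ is a chain map. Up to chain homotopy it commutes with the
continuation maps, and for $j$ large it does not depend on $K$, $R$ or the
perturbation. Given $c$, if $K$ is large and the perturbations are small,
then $\psi$ and these homotopies send $C_*(P^c)$ to orbits of action less
than $c$.
\end{Lem}

\begin{proof}
We first show that nothing breaks off at $s=-\infty$. Let $(\xi_n,u_n)$ be
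solutions with $\xi_n\to\xi$, and let $s_n\to-\infty$. By (i) and (ii), a
subsequence of $u_n(\cdot+s_n,\cdot)$ converges to a bounded Floer trajectory
$w$ of $G_{\gamma_\xi}$ with finite energy. Along $w$ the action is
nonincreasing and at most $e(\gamma_\xi)$. Both ends of $w$ accumulate on
orbits, and by Proposition \ref{well} these have action at least
$e(\gamma_\xi)$. So the action is constant, and $w\equiv\hat\gamma_\xi$. Thus
$u_n(s,\cdot)$ tends to $\hat\gamma_{\xi_n}$ as $s\to-\infty$ uniformly in
$n$, and exponentially fast since this orbit is nondegenerate. Note that the
other orbits of $G_{\gamma_\xi}$ play no role, and may be degenerate.

Therefore $\mathcal M(\sigma,y)$ is compact up to breaking off trajectories
of $H_j$ at $s=+\infty$. The zero dimensional spaces are finite. The boundary
of a one dimensional space consists of the solutions with
$\xi\in\partial\sigma$ and of the once broken solutions. This says that
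$\psi\partial=\partial\psi$.

Two choices of $(K,R)$ can be joined by a path along which Proposition
\ref{well} holds: increase $R$, vary $K$ linearly, then decrease $R$. For $j$
large, the same construction over $[0,1]\times P$ gives a chain homotopy. By
gluing, $\psi$ followed by the continuation map from $H_j$ to $H_{j'}$ is
homotopic to the map defined by the concatenated homotopy
$G_{\gamma_\xi}\to H_j\to H_{j'}$. Linear interpolation joins this to
\eqref{hom} for $H_{j'}$, and gives again a chain homotopy.

Before perturbation all these Hamiltonians are nondecreasing in $s$. So (i)
gives $A(y)\le e(\gamma_\xi)+\varepsilon$, with $\varepsilon$ as small as we
please. On the compact set $P^c$ this is less than $c$ when $K$ is large.
\end{proof}

The map $\psi$ is compatible with restriction to subcomplexes. It is also
unchanged when products are subdivided into simplices, since a generic
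perturbation is regular on the pieces too, and the counts add up. Smooth
singular simplices compute the homology of the open sets $E^c$. Letting $P$
run through the finite complexes of such simplices, we obtain maps
$$\Psi:H_*(E^b,E^a)\longrightarrow FH_*(a,b),\qquad-\infty\le a<b\le+\infty,$$
which commute with the long exact sequences of triples.

\medskip
It remains to see what happens at a critical point $\gamma_0$ of $E$. Let $c$
be its level, $k$ its index and $L=-\nabla_t^2+B$ its Jacobi operator. In the
sum of the negative eigenspaces of $L$, take a small $k$-simplex $\sigma$
having $0$ in its interior, and put $\gamma_\xi=\exp_{\gamma_0}\xi$. Then
$E(\gamma_\xi)\le c-2\mu|\xi|^2$ for some $\mu>0$, while
$\|F_{\gamma_\xi}\|=O(|\xi|)$. So for $K$ large,
\begin{equation}\label{max}
e(\gamma_\xi)\le c-\mu|\xi|^2\qquad\text{on }\sigma .
\end{equation}

\begin{Lem}\label{diag}
For $j$ large and a small perturbation, the union of the spaces
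$\mathcal M(\sigma,y)$ with $A(y)\ge c$ is a single regular point, which has
index $0$ and ends at $y=\hat\gamma_0$.
\end{Lem}

\begin{proof}
Consider first \eqref{hom} without perturbation. If $A(y)\ge c$, then (i) and
\eqref{max} give
$$\int\|\partial_su\|^2ds\le e(\gamma_\xi)-A(y)\le-\mu|\xi|^2 .$$
So $\xi=0$ and $u\equiv\hat\gamma_0$. Near this point we have
$$A_{H_{\xi,s}}(q,p)=A_{H_V}(q,p)
+\beta(s)\tfrac K2\|q-\alpha_{\gamma_\xi}\|^2,
\qquad\alpha_{\gamma_0}=\gamma_0 .$$
For each $s$, this function of $((q,p),\xi)$ has a critical point at
$(\hat\gamma_0,0)$. In particular the constant cylinder is indeed a solution.
For $\zeta=(\eta,\pi)$ and $v\in T_0\sigma$, the Hessian there is
$$Q_s(\zeta,v)=d^2A_{H_V}(\zeta,\zeta)+\beta(s)K\|\eta-\alpha'v\|^2,$$
where $\alpha'$ is the derivative of $\xi\mapsto\alpha_{\gamma_\xi}$ at $0$.

\emph{The linearised operator is injective.} An element of its kernel is a
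pair $(v,\zeta(s))$ with $\partial_s\zeta=-\frac12\nabla_\zeta Q_s(\zeta,v)$.
Moreover $\zeta(s)$ tends to $0$ as $s\to+\infty$, and to
$\frac d{d\lambda}\hat\gamma_{\lambda v}|_{\lambda=0}$ as $s\to-\infty$. We
have
$$\frac d{ds}\,Q_s(\zeta(s),v)
=-2\|\partial_s\zeta\|^2+\beta'(s)K\|\eta-\alpha'v\|^2
\le-2\|\partial_s\zeta\|^2 .$$
At $+\infty$ the function $Q_s(\zeta(s),v)$ tends to $0$. At $-\infty$ it
tends to the second derivative at $\lambda=0$ of
$A_{G_{\gamma_{\lambda v}}}(\hat\gamma_{\lambda v})=e(\gamma_{\lambda v})$.
This is at most $-2\mu|v|^2$, by \eqref{max}. Hence $v=0$ and
$\partial_s\zeta=0$, so that $\zeta=0$.

\emph{Its index is zero.} The index does not depend on $J$. The variable $v$
contributes $k$, so by \eqref{hess} the index equals $k$ plus the index of
$\partial_s+T_{B+\beta(s)K}$. The latter is the spectral flow of
$T_{B+\beta(s)K}$, that is, the net number of eigenvalues passing from
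negative to positive \cite{RS}. Now
$\ker T_{B+\beta K}\simeq\ker(L+\beta K)$. The operator $L$ is invertible with
$k$ negative eigenvalues, and $L+K>0$ by Lemma \ref{squares}. So there are $k$
crossings, counted with multiplicity. At each of them the crossing form
$\beta'(s)K\|\eta\|^2$ is negative definite. The spectral flow is therefore
$-k$.

So the constant solution is regular. Now let the perturbation tend to $0$. A
sequence of solutions with $A(y)\ge c$ cannot break, because the first piece
would end at an orbit of action greater than $c$, which we have excluded. It
thus converges to the constant solution, and the implicit function theorem
gives the result.
\end{proof}

We can now prove the first assertion of Theorem \ref{main}. Choose a simplex
$\sigma$ as above at every critical point. Choose regular values
$-1=a_0<a_1<\cdots$ tending to infinity, with at most one critical value in
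each interval $(a_i,a_{i+1})$. We take $a_i$ so close to this value that the
boundaries of the corresponding simplices lie in $E^{a_i}$.

By Morse theory \cite{Pa}, $H_*(E^{a_{i+1}},E^{a_i})$ is the direct sum of one
copy of the coefficient group for each of these simplices. By (a), for $j$
large $FH_*(H_j;a_i,a_{i+1})$ is the direct sum of one copy for each of the
corresponding orbits. Indeed these orbits all have the same action, so no
trajectory joins two of them. By Lemma \ref{diag}, $\psi$ maps each summand
isomorphically to the corresponding summand. As this holds for all large $j$,
and $\psi$ commutes with continuation,
$$\Psi:H_*(E^{a_{i+1}},E^{a_i})\longrightarrow FH_*(a_i,a_{i+1})$$
is an isomorphism. Both $H_*(E^{a_0})$ and $FH_*(-\infty,a_0)$ vanish. By the
five lemma, $\Psi:H_*(E^{a_i})\to FH_*(-\infty,a_i)$ is an isomorphism for
every $i$. Passing to the direct limit over $i$, we find that
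$$\Psi:H_*(\Lambda N)\longrightarrow FH_*(DT^*N)$$
is an isomorphism. \qed

\section{The isomorphism in the equivariant theory}\label{s4}

The circle acts on loops by $(\tau x)(t)=x(t-\tau)$, and on
$S^{2m+1}\subset\mathbb C^{m+1}$ by multiplication by $e^{2\pi i\tau}$. Put
$\Lambda_m=(\Lambda N\times S^{2m+1})/S^1$ and $\Lambda_{-1}=\emptyset$, so
that $H_*^{S^1}(\Lambda N)=\varinjlim H_*(\Lambda_m)$.

On the Floer side we use Seidel's model \cite{Se}. Bourgeois and Oancea prove
in \cite[\S2]{BO} that it is equivalent to the original definition of
\cite{V1}. Let $\mathbf e_0,\dots,\mathbf e_m$ be the standard basis, and let
$\varphi^s$ be the negative gradient flow of $\sum_l l\,|z_l|^2$ on
$S^{2m+1}$. Its critical circles are the $S^1\mathbf e_l$. The stable
manifold of $S^1\mathbf e_l$ is
$$\Sigma_l=\{z_0=\dots=z_{l-1}=0,\ z_l\ne0\},$$
which is cooriented and of codimension $2l$.

Extend $H_j$ to a family $H_z$, $z\in S^{2m+1}$, which is independent of $z$
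at infinity and satisfies $H_{\tau z}(t+\tau,\cdot)=H_z(t,\cdot)$. We ask that
$H_z=H_j$ when $z$ is near $\mathbf e_l$ and $z_l>0$. Extend $J$ in the same
way, generically, and make these choices compatibly for all $m$. The
equivariant complex is
$$FC_*^{(m)}(H_j)=\bigoplus_{l=0}^mFC_{*-2l}(H_j).$$
Its differential counts, up to translation and rotation, the pairs formed by
a flow line $z(s)$ and a solution of Floer's equation for
$(H_{z(s)},J_{z(s)})$. The flow preserves $S^{2m-1}$. So $FC^{(m-1)}_*(H_j)$
is a subcomplex, and the quotient complex is $FC_{*-2m}(H_j)$. Continuation
maps respect this structure. Let $FH_*^{(m)}$ be the direct limit over $j$ of
the homology of $FC^{(m)}_*(H_j)$. By definition,
$FH_*^{S^1}(DT^*N)=\varinjlim FH_*^{(m)}$.

In this section we build $G_\gamma$ from the potential $0$ instead of $V$.
This does not change $\Psi:H_*(\Lambda N)\to FH_*(DT^*N)$, since the
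potentials $\lambda V$, $0\le\lambda\le1$, give a chain homotopy as in Lemma
\ref{chain}. (Monotonicity in $s$ was only needed for the filtration.) We now
have $G_{\tau\gamma}(t+\tau,\cdot)=G_\gamma(t,\cdot)$. In particular $\oo$
descends to $\Lambda_m$.

\begin{Lem}
There are maps $\Psi_m:H_*(\Lambda_m)\to FH^{(m)}_*$ and
$$\Psi'_m:H_*(\Lambda_m,\Lambda_{m-1})\to FH_{*-2m}(DT^*N)$$
which send the long exact sequence of $(\Lambda_m,\Lambda_{m-1})$ to that of
$FC^{(m-1)}_*\subset FC^{(m)}_*$.
\end{Lem}

\begin{proof}
Let $P\to\Lambda_m$ be a finite complex as before, and lift each cell
smoothly to $\xi\mapsto(\gamma_\xi,z_\xi)$. We require $\xi\mapsto z_\xi$ to
be transverse to the $\Sigma_l$ on all cells. By Sard's theorem such
complexes suffice to compute the homology of $\Lambda_m$ and of
$\Lambda_{m-1}$. Since $S^{2m-1}$ is transverse to the $\Sigma_l$, the
requirement means the same in both spaces.

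Put $z_\xi(s)=\varphi^{(1-\beta(s))s}(z_\xi)$, and replace \eqref{hom} by
$$H_{\xi,s}=\beta(s)\,G_{\gamma_\xi}+(1-\beta(s))\,H_{z_\xi(s)},\qquad
J_{\xi,s}=J_{z_\xi(s)} .$$
If $z_\xi\in\Sigma_l$, then $z_\xi(s)$ tends to some $\tau\mathbf e_l$. Let
$\mathcal M_l(\sigma,y)$ be the space of solutions $(\xi,u)$ with
$z_\xi\in\Sigma_l$ which go from $\hat\gamma_\xi$ to $\tau y$. A change of
lift only rotates the equation and its solutions in $t$. We rotate the
perturbation accordingly, so this space does not depend on the lift. Its
dimension is $\dim\sigma-2l-\deg y$. The count of the zero dimensional spaces
defines the $l$-th component of a map $\psi:C_*(P)\to FC_*^{(m)}(H_j)$.

For $s\le0$ the equation is Floer's equation for $G_{\gamma_\xi}$. So nothing
breaks off at $-\infty$, exactly as in Lemma \ref{chain}. At $+\infty$ the
equation is the one that defines the equivariant differential, and the
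breaking of $(z_\xi(s),u)$ contributes $\partial\psi$. Hence $\psi$ is a chain
map. The homotopies of Lemma \ref{chain} show that it is independent of the
choices and commutes with continuation. Finally, cells in $\Lambda_{m-1}$ are
sent to $FC_*^{(m-1)}(H_j)$, by $\psi$ and by the homotopies, because the flow
preserves $S^{2m-1}$.
\end{proof}

\begin{Lem}
The map $\Psi'_m$ is an isomorphism.
\end{Lem}

\begin{proof}
The hemisphere $D=\{z\in S^{2m+1}\mid z_m\in[0,1]\}$ parametrises the top cell
of $\mathbb CP^m$, and trivialises the bundle $\Lambda_m\to\mathbb CP^m$ over
it. So $\theta\mapsto[D]\times\theta$ is an isomorphism from
$H_{*-2m}(\Lambda N)$ to $H_*(\Lambda_m,\Lambda_{m-1})$. Triangulate $D$
generically, and use product cells. Only the component $l=m$ contributes to
$\Psi_m'$. Now $\Sigma_m$ meets $D$ at the single point $\mathbf e_m$,
transversally, and this point is fixed by the flow. Over it the equation is
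\eqref{hom}. Therefore $\Psi_m'([D]\times\theta)=\pm\Psi(\theta)$, and $\Psi$
is an isomorphism by Section \ref{s3}.
\end{proof}

By induction and the five lemma, every $\Psi_m$ is an isomorphism. The direct
limit over $m$ gives the second assertion of Theorem \ref{main}. \qed

\section{Appendix}

We compute the local system $\oo$. The answer is known; see \cite{Kr,AS2} for
orientable $N$ and \cite{Ab} in general.

The line $o_x$ of a nondegenerate orbit is defined as follows \cite{FH,Ab}.
One takes a Cauchy--Riemann operator on the plane which is asymptotic, on the
cylindrical end, to the Hessian operator at $x$. Then $o_x$ is the
orientation line of its determinant. It depends only on the Hessian operator,
varies continuously as long as this operator remains invertible, and is
multiplicative under direct sums. For a bundle of complex rank $n$, the index
of the Cauchy--Riemann operator is congruent modulo $2$ to $n$ plus the
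Conley--Zehnder index.

A closed path in $\Lambda N$ is a map $f(\tau,t)$ from the torus to $N$, where
$t$ is the variable along the loops. For a real vector bundle $X$ on the
torus, let $w'(X),w''(X)\in\Z/2$ be the values of $w_1(X)$ on the
$\tau$-circle and on the $t$-circle. We also regard $w_2(X)$ as an element of
$\Z/2$.

\begin{Prop}
The holonomy of $\oo$ along $f$ is $(-1)^{w_2+w'(1+w'')}$, the classes being
those of $f^*TN$. In particular $\oo$ is trivial if $N$ is spin.
\end{Prop}

\begin{proof}
The Hessian operator of $G_\gamma$ at $\hat\gamma$ is an operator $T_B$ as in
\eqref{hess}, with $-\nabla_t^2+B>0$. This condition on $B$ is convex, and
makes $T_B$ invertible. So we may replace $B$ by the identity.

The operator $T_{\mathrm{Id}}$ makes sense, and is invertible, for any
Euclidean bundle with connection over the circle. Thus every real bundle $X$
on the torus has a holonomy $(-1)^{\epsilon(X)}$. It does not depend on the
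metric or the connection, and $\epsilon$ is additive under direct sums.

Let $X$ be a line bundle with its flat connection. Then the operator does not
depend on $\tau$, and going around the $\tau$-circle multiplies sections by
$(-1)^{w'}$. Multiplication by $-1$ acts on the determinant line of a
Fredholm operator by the sign $(-1)^{\mathrm{index}}$. The linearised flow is
$\dot\eta=\pi$, $\dot\pi=\eta$, so the return map has eigenvalues
$(-1)^{w''}\exp(\pm1)$. The Conley--Zehnder index is therefore congruent to
$w''$, and $\epsilon(X)=w'(1+w'')$.

For a sum of line bundles $X=\bigoplus X_i$ we have
$$w_2(X)=\sum_{i\ne j}w'(X_i)\,w''(X_j)
=w'(X)\,w''(X)+\sum_iw'(X_i)\,w''(X_i).$$
Hence $\epsilon(X)=\sum_iw'(X_i)(1+w''(X_i))=w_2+w'(1+w'')$. Finally, real
bundles on a surface are stably classified by $w_1$ and $w_2$, and on the
torus sums of line bundles realise all values of these classes. Since
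$\epsilon$ vanishes on trivial bundles, the formula holds for every $X$.
\end{proof}

\end{document}
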